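\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Concavity of the Spectral Shift Function]
{Taylor's Formula and Concavity of the Spectral Shift Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kostrykin states that the spectral shift function, integrated
against a nonincreasing weight, depends concavely on the perturbation. We
derive it from Krein's trace formula, Taylor's formula for scalar functions,
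and a count of dimensions. One argument covers both trace class perturbations
of an arbitrary self-adjoint operator and relative trace class perturbations
of a semibounded operator. In the second case it needs weaker hypotheses than
the original proof.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $A_1$, $A_2$ be Hermitian matrices, $\alpha\in[0,1]$, and
$A=\alpha A_1+(1-\alpha)A_2$. For a concave function $F$ put
\begin{equation}\label{T}
T=\alpha F(A_1)+(1-\alpha)F(A_2)-F(A).
\end{equation}
Jensen's inequality gives $\langle u,Tu\rangle\leq 0$ for every eigenvector
$u$ of $A$, and summation over an eigenbasis gives $\tr T\leq 0$. This is a
classical proof of the concavity of $\tr F(\cdot)$, and in particular of the
sum of the negative eigenvalues.

In this note we make the same argument work for operators which may have no
eigenvectors at all. The inequality for eigenvectors is replaced by a bound
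\begin{equation}\label{quad}
\langle u,Tu\rangle\ \leq\ C\,\|(A-\lambda)u\|^2
\qquad\text{for all }\lambda\in\R,\ u\in\cD(A),
\end{equation}
which comes from Taylor's formula. Because its right-hand side is
\emph{quadratic}, this bound forces $\tr T\leq 0$ whenever $T$ is trace class.

Throughout, $\fH$ is a separable Hilbert space and $\cJ_1$ is the trace class.
We write $\cD(A)$ and $\cQ(A)$ for the domain and the form domain of $A$.
The only fact about the spectral shift function that we use is the one which
defines it, Krein's theorem (\cite{Krein}, \cite[Chapter 8]{Yafaev}):
\emph{if $A_0$ and $V\in\cJ_1$ are self-adjoint, then there is a unique
real-valued $\xi(\cdot;A_0+V,A_0)\in L^1(\R)$ such that for every $F$ with
$F'\in C_0^\infty(\R)$ the operator $F(A_0+V)-F(A_0)$ is trace class and}
\begin{equation}\label{Krein}
\tr\big(F(A_0+V)-F(A_0)\big)
=\int_\R F'(\lambda)\,\xi(\lambda;A_0+V,A_0)\,d\lambda .
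\end{equation}
Formula \eqref{Krein} shows that $\xi$ vanishes almost everywhere outside any
interval containing the spectra of both operators.

The first result is Theorem 1 of Kostrykin \cite{K}.

\begin{introtheorem}\label{Th1}
Let $A_0$ be any self-adjoint operator on $\fH$, and let $f:\R\to\R$ be
nonincreasing and of bounded variation. Then the functional
\[
g(V)=\int_\R f(\lambda)\,\xi(\lambda;A_0+V,A_0)\,d\lambda
\]
satisfies
\begin{equation}\label{concave}
g(\alpha V_1+(1-\alpha)V_2)\ \geq\ \alpha g(V_1)+(1-\alpha)g(V_2)
\end{equation}
for all self-adjoint $V_1,V_2\in\cJ_1$ and all $\alpha\in[0,1]$.
\end{introtheorem}

The weights $\chi_{(-\infty,\lambda_0]}$ and $-\chi_{[\lambda_0,\infty)}$ give
the analogue of the statement about eigenvalue sums.

\begin{introcorollary}
For every $\lambda_0\in\R$ the integral of $\xi(\cdot;A_0+V,A_0)$ over
$(-\infty,\lambda_0]$ is concave in $V=V^*\in\cJ_1$, and its integral over
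$[\lambda_0,\infty)$ is convex.
\end{introcorollary}

Concavity of this kind was discovered for Schr\"odinger operators by Geisler,
Kostrykin, and Schrader \cite{GKS}. In \cite{K} Theorem \ref{Th1} is deduced
from two results of Birman and Solomyak \cite{BS}, obtained by double operator
integrals: the spectral averaging formula and the monotonicity of
$s\mapsto\tr[f(A_0+sV)V]$. Gesztesy, Makarov, and Motovilov \cite{GMM} reproved
the monotonicity by contour integration of operator-valued Herglotz functions.
For related inequalities in von Neumann algebras see \cite{Skripka}.

The closest earlier approach is that of Gesztesy, Pushnitski, and Simon
\cite[Theorems 3.1, 3.6, and 5.1]{GPS}, for bounded $A_0$. They prove the
matrix inequality (the argument above is their third proof, credited to
M.~B.~Ruskai), compress the operators to finite dimensions, and pass to the
limit by a continuity theorem for the spectral shift function. A
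finite-dimensional reduction for unbounded operators is carried out in
\cite{CS}. The proof below does not approximate the operators, so it needs no
continuity theorem. Nor does it differentiate in the coupling constant. For
these reasons it also applies directly to form perturbations, which we now
describe.

Let $A_0$ be semibounded from below, and let $\cC$ be a convex set of symmetric
quadratic forms on $\cQ(A_0)$. Suppose that there are $a_0\in\R$ and $p\geq 1$
such that for every $V\in\cC$:

(i) the form sum $A_V=A_0+V$ is a semibounded self-adjoint operator with
$\cQ(A_V)=\cQ(A_0)$;

(ii) the spectra of $A_0$ and $A_V$ lie in $(-a_0,\infty)$, and
$\varphi(A_V)-\varphi(A_0)\in\cJ_1$, where
$\varphi(\lambda)=(\lambda+a_0)^{-p}$.

\noindent
As usual, the spectral shift function is then defined by
\begin{equation}\label{inv}
\xi(\lambda;A_V,A_0)=-\xi\big(\varphi(\lambda);\varphi(A_V),\varphi(A_0)\big)
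\end{equation}
for $\lambda>-a_0$, and is zero for $\lambda\leq-a_0$.

\begin{introtheorem}\label{Th2}
Let $\cC$ satisfy {\rm(i)} and {\rm(ii)}. Let $f$ be a nonnegative
nonincreasing function on $[-a_0,\infty)$ such that
\begin{equation}\label{decay}
\sup_{\lambda\geq-a_0}(1+|\lambda|)^{p+1}f(\lambda)<\infty .
\end{equation}
Then $g(V)=\int_{-a_0}^\infty f(\lambda)\,\xi(\lambda;A_V,A_0)\,d\lambda$
converges absolutely and satisfies \eqref{concave} for all $V_1,V_2\in\cC$ and
all $\alpha\in[0,1]$.
\end{introtheorem}

This contains Theorem 2 of \cite{K}. There the perturbations are assumed to be
$A_0$-compact in the form sense, which implies (i), and (ii) is imposed with
every $a\geq a_0$ in place of $a_0$. Moreover, for $p>1$ the exponent $p+1$ in
\eqref{decay} is replaced there by $q+1$, with $q$ the smallest odd integer
larger than $p$. The proof in \cite{K} rests on Theorem \ref{Th1}, the operator
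convexity of the inverse, and an approximation theorem of Koplienko. None of
these is needed here.

Theorem \ref{Th1} is proved in Section \ref{sec2} and Theorem \ref{Th2} in
Section \ref{sec3}.

\section{Trace Class Perturbations}\label{sec2}

The following lemma takes the place of summation over an eigenbasis.

\begin{lemma}\label{key}
Let $A$ and $T\in\cJ_1$ be self-adjoint. If \eqref{quad} holds with some
$C\geq0$, then $\tr T\leq0$.
\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $A$ and let $\varepsilon>0$. The union of
the subspaces $E([-M,M))\fH$, $M=1,2,\dots$, is dense, so it contains an
orthonormal basis of $\fH$. Let $P$ be the projection onto the span of the
first $N$ basis vectors, with $N$ so large that
$\|(I-P)T\|_{\cJ_1}<\varepsilon$. Fix $M$ with
$P\fH\subset E([-M,M))\fH$.

Cut $[-M,M)$ into $2Mn$ intervals $\Delta_k$ of length $1/n$. The subspaces
$E(\Delta_k)P\fH$ are mutually orthogonal and have dimension at most $N$. By
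\eqref{quad} with $\lambda\in\Delta_k$, a unit vector $u$ in any one of them
satisfies $\langle u,Tu\rangle\leq C/n^2$. The projection $Q$ onto their sum
satisfies $Q\geq P$, and therefore
\[
\tr T=\tr QT+\tr\,(I-Q)(I-P)T\ \leq\ 2MnN\cdot\frac{C}{n^2}+\varepsilon .
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{remark}
The subspaces $E(\Delta_k)P\fH$ are borrowed from the proof of the
Weyl--von Neumann theorem \cite[Theorem X.2.1]{Kato}. If one quotes that
theorem, the lemma takes one line: sum \eqref{quad} over an orthonormal basis
$\{e_j\}$ with $\sum_j\|(A-\lambda_j)e_j\|^2<\varepsilon$. The Weyl--von Neumann
construction was brought into the theory of the spectral shift function by
Voiculescu \cite{Voiculescu}, and it also underlies \cite{CS}. An earlier
extension of a trace inequality of Jensen type to non-discrete spectrum is the
Berezin--Lieb inequality of Laptev and Safarov \cite{LS}.
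\end{remark}

\begin{proof}[Proof of Theorem \ref{Th1}]
Put $A_j=A_0+V_j$, $A=A_0+\alpha V_1+(1-\alpha)V_2$, and
\begin{equation}\label{eta}
\eta=\alpha\,\xi(\cdot;A_1,A_0)+(1-\alpha)\,\xi(\cdot;A_2,A_0)
-\xi(\cdot;A,A_0).
\end{equation}
We have to show that $\int f\eta\,d\lambda\leq0$. Since $f$ need not vanish at
infinity, it has to be cut off before \eqref{Krein} can be used, and this
spoils its monotonicity slightly. So we first prove that for every real-valued
$h\in C_0^\infty(\R)$
\begin{equation}\label{main}
\int_\R h\eta\,d\lambda\ \leq\
\frac{\kappa}{2}\,\alpha(1-\alpha)\tr W^2,
\qquad \kappa=\max h',\quad W=V_1-V_2 .
\end{equation}

Let $F$ be a real primitive of $h$ and define $T$ by \eqref{T}. By
\eqref{Krein}, $T\in\cJ_1$ and $\tr T=\int h\eta\,d\lambda$. Fix $u\in\cD(A)$
and $\lambda\in\R$. Let $\mu,\mu_1,\mu_2$ be the spectral measures of
$A,A_1,A_2$ associated with $u$, and let $\nu=\alpha\mu_1+(1-\alpha)\mu_2$.
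The measures $\nu$ and $\mu$ have the same mass $\|u\|^2$ and the same first
moment $\langle u,Au\rangle$. Hence an affine function may be subtracted from
$F$ in $\langle u,Tu\rangle=\int F\,d\nu-\int F\,d\mu$, which gives
\begin{equation}\label{moments}
\begin{gathered}
\langle u,Tu\rangle=\int F_\lambda\,d\nu-\int F_\lambda\,d\mu,\\
F_\lambda(x)=F(x)-F(\lambda)-F'(\lambda)(x-\lambda).
\end{gathered}
\end{equation}
By Taylor's formula, with $K=\max|h'|\geq\kappa$,
\[
-\frac K2\,(x-\lambda)^2\ \leq\ F_\lambda(x)\ \leq\
\frac\kappa2\,(x-\lambda)^2 .
\]
Further, $\int(x-\lambda)^2d\mu=\|(A-\lambda)u\|^2$. Since
$A_1=A+(1-\alpha)W$ and $A_2=A-\alpha W$,
\begin{align*}
\int(x-\lambda)^2d\nu
&=\alpha\|(A_1-\lambda)u\|^2+(1-\alpha)\|(A_2-\lambda)u\|^2\\
&=\|(A-\lambda)u\|^2+\alpha(1-\alpha)\|Wu\|^2 .
\end{align*}
Thus \eqref{moments} yields
\[
\langle u,Tu\rangle\ \leq\ K\|(A-\lambda)u\|^2
+\frac\kappa2\,\alpha(1-\alpha)\|Wu\|^2 ,
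\]
and Lemma \ref{key}, applied to $T-\frac\kappa2\alpha(1-\alpha)W^2$, proves
\eqref{main}.

Now choose $\rho\in C_0^\infty(0,1)$ with $\rho\geq0$ and $\int\rho=1$, and
$\theta\in C_0^\infty(\R)$ with $0\leq\theta\leq1$ and $\theta(0)=1$. Set
\begin{equation}\label{hn}
h_n(x)=\theta(x/n)\int_0^1\rho(s)f(x+s/n)\,ds .
\end{equation}
The integral is a smooth nonincreasing function of $x$, bounded by
$\|f\|_\infty$. Hence
\[
|h_n|\leq\|f\|_\infty,\qquad
h_n'\leq\|\theta'\|_\infty\|f\|_\infty/n .
\]
Also $h_n\to f$ at every point of continuity of $f$, and so almost everywhere.
Insert $h_n$ into \eqref{main} and let $n\to\infty$. As $\eta\in L^1(\R)$,
dominated convergence gives $\int f\eta\,d\lambda\leq0$.
\end{proof}

\section{Relative Trace Class Perturbations}\label{sec3}

We first record two standard consequences of the definition \eqref{inv}. Let
$V\in\cC$. The substitution $t=\varphi(\lambda)$ shows that
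$(\lambda+a_0)^{-p-1}\xi(\lambda;A_V,A_0)$ is integrable over $(-a_0,\infty)$.
By \eqref{decay}, so is $f(\lambda)\xi(\lambda;A_V,A_0)$.

Next, if $F\in C^\infty(\R)$ vanishes near $+\infty$, then
$F(A_V)-F(A_0)\in\cJ_1$ and
\begin{equation}\label{Krein2}
\tr\big(F(A_V)-F(A_0)\big)
=\int_\R F'(\lambda)\,\xi(\lambda;A_V,A_0)\,d\lambda .
\end{equation}
Indeed, let $[0,b]$ contain the spectra of $\varphi(A_V)$ and $\varphi(A_0)$,
so that the spectral shift function of this pair vanishes outside $[0,b]$. The
function $F\circ\varphi^{-1}$ is smooth on $(0,\infty)$ and vanishes near $0$,
so it agrees on $(0,b]$ with some $G\in C_0^\infty(0,\infty)$. Applying
\eqref{Krein} to $G$ and the pair $\varphi(A_V),\varphi(A_0)$, and substituting
$t=\varphi(\lambda)$, we obtain \eqref{Krein2}.

\begin{proof}[Proof of Theorem \ref{Th2}]
Put $A_j=A_{V_j}$ and $A=A_{\alpha V_1+(1-\alpha)V_2}$, and define $\eta$ by
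\eqref{eta}. Extend $f$ to the left of $-a_0$ by the constant $f(-a_0)$. Then
$f\eta\in L^1(\R)$, and again we have to show that
$\int f\eta\,d\lambda\leq0$.

This time the cutoff preserves monotonicity. Define $h_n$ by \eqref{hn} with a
smooth nonincreasing $\theta$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Since $f\geq0$, the smooth function $h_n$ is nonincreasing,
$0\leq h_n\leq f$, and $h_n\to f$ almost everywhere. Moreover, $h_n$ is
constant near $-\infty$ and zero near $+\infty$, so $K=\max|h_n'|$ is finite.

Let $F(x)=-\int_x^\infty h_n(y)\,dy$ and define $T$ by \eqref{T}. By
\eqref{Krein2}, $T\in\cJ_1$ and $\tr T=\int h_n\eta\,d\lambda$. A vector
$u\in\cD(A)$ belongs to the common form domain of $A$, $A_1$, and $A_2$. The
first moments of its spectral measures $\mu,\mu_1,\mu_2$ are the values at $u$
of the three quadratic forms. Therefore $\nu=\alpha\mu_1+(1-\alpha)\mu_2$ and
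$\mu$ have the same mass and first moment, and \eqref{moments} remains true.
Since $F$ is concave, Taylor's formula now gives
$-\frac K2(x-\lambda)^2\leq F_\lambda(x)\leq0$, so that
\[
\langle u,Tu\rangle\ \leq\ -\int F_\lambda\,d\mu\ \leq\
\frac K2\,\|(A-\lambda)u\|^2 .
\]
By Lemma \ref{key}, $\int h_n\eta\,d\lambda\leq0$. Dominated convergence
completes the proof.
\end{proof}

\begin{remark}
Condition \eqref{decay} served only to make $f\,\xi(\cdot;A_V,A_0)$ integrable.
Theorem \ref{Th2} therefore holds for every nonnegative nonincreasing $f$ for
which the integrals defining $g$ converge absolutely.
\end{remark}

\end{document}
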